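\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\EXP}{\textsf{EXPTIME}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\act}[1]{\mathtt{#1}}
\newcommand{\head}{\mathit{head}}
\newcommand{\cell}{\mathit{cell}}

\title{Controlling a population by sorting its states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In the population control problem, a controller broadcasts letters to many
copies of a nondeterministic automaton and must bring all of them to a
target state at the same time, however many copies there are and however
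they resolve their choices. Bertrand, Dewaskar, Genest, Gimbert and Godbole
proved that this problem is \EXP-complete. We give a short proof of their
theorem.

The upper bound rests on one observation. If the states are sorted by the
number of agents they hold, then a state can only be drained through
repeated losses from suffixes of the sorted list. It is therefore enough to
monitor $n+1$ sets of states at each step instead of $2^n$, where $n$ is the
number of states, and a B\"uchi automaton of linear size does this. The
same argument lowers the bound on the cut-off from $2^{2^{O(n^4)}}$ to
$2^{2^{O(n\log n)}}$. For the lower bound we give a one-stage reduction
with four kinds of actions.
\end{abstract}

\section{Introduction}

Some systems consist of many identical components that cannot be addressed
one by one. A colony of yeast cells is an example: an experimenter changes
the medium they share, and each cell reacts in its own way. Bertrand,
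Dewaskar, Genest, Gimbert and Godbole~\cite{BDGG17,BDGGG19} model this
situation as a game on $m$ copies of a nondeterministic finite automaton
(NFA). One player, Controller, chooses a letter that all copies must read.
The other, Agents, chooses the transition taken by each copy. The
\emph{population control problem} asks whether Controller can gather all
copies in a target state for every $m$. The main theorem of~\cite{BDGGG19}
is that this problem is \EXP-complete.

Their proof removes the parameter $m$ by means of \emph{accumulators}. An
accumulator is a time-dependent set of states that agents may enter but
never leave, so a finite population enters it only finitely often. A
B\"uchi automaton can guess an accumulator that violates this rule, but it
has $2^n$ states for an NFA with $n$ states, and determinising it gives a
doubly exponential algorithm. The technical core of~\cite{BDGGG19} is the
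removal of one exponential. It relates accumulators to leaks in products of
graphs, relates leaks to separated pairs of states, and then maintains an
approximate \emph{tracking list} of such products.

\medskip\noindent{\bf Our results.}
We show that this machinery can be dispensed with. We let Controller list
the occupied states in an order of his choice after each round, and we
consider only the accumulators made of \emph{prefixes} of these lists. A
prefix is given by its length, so the B\"uchi automaton has $O(n)$ states
and the naive algorithm already runs in exponential time.

What must be proved is that this restriction costs Controller nothing.
Suppose that Agents wins the restricted game. Then he wins in particular
when the states are always listed from most to least populated. In that
order the first state of a suffix holds at least a fraction $1/n$ of the
agents of the suffix. This one inequality shows that a large population
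never runs short of agents (Proposition~\ref{prop:agents}).

The proof also improves the accompanying bounds. Controller needs
$2^{O(n\log n)}$ memory states instead of $2^{n^4}$, and the cut-off is at
most $2^{2^{O(n\log n)}}$ instead of $2^{2^{O(n^4)}}$. We complete the
theorem with a short proof of \EXP-hardness. No result of~\cite{BDGGG19} is
used in any proof.

\medskip\noindent{\bf Related work.}
Several ideas below come from~\cite{BDGG17,BDGGG19}: transfer graphs,
accumulators and their entries, the counting argument of
Proposition~\ref{prop:controller}, the pumping argument of
Lemma~\ref{lem:pump}, and the plan of splitting agents evenly and estimating
their number backwards in time. Our reduction is a streamlined form of
theirs. It keeps their encoding of the tape and their idea of restarting the
computation after delivering some of the agents. The new ingredient is the
ordering of states, together with the fact that the backward estimate
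survives when sets are rounded up to suffixes. Sorting the coordinates of a
vector and summing the smallest ones is a known device in another area, the
convergence of consensus systems~\cite{HT13}.

Hazard, Idir and Kuperberg~\cite{HIK26} adapt both bounds of~\cite{BDGGG19}
to explorable automata, following the original method. The variant in which
agents move at random is decidable~\cite{CFO21}, and in fact
\EXP-complete~\cite{MST19,GMT26}, but it is a different problem with
different positive instances. We are not aware of an earlier proof of the
exponential upper bound that avoids tracking lists.

\medskip\noindent{\bf Outline.}
Section~\ref{sec:problem} states the problem and the results.
Section~\ref{sec:ordered} defines the ordered game and proves that it has
the right winner. Section~\ref{sec:solving} derives the upper bound,
Section~\ref{sec:steps} bounds the time to synchronisation, and
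Section~\ref{sec:lower} proves hardness.

\section{The population control problem}
\label{sec:problem}

\subsection{The $m$-population game}

Fix an NFA $\cA=(Q,\Sigma,q_0,\Delta)$, with
$\Delta\subseteq Q\times\Sigma\times Q$, and a target state $f\in Q$. Write
$n=|Q|$. The NFA is complete: every state has at least one successor for
every letter. Letters are also called actions.

The \emph{$m$-population game} starts with $m\geq1$ agents in $q_0$. In each
round Controller chooses an action $a$, and then Agents moves every agent
along an $a$-transition. Agents in the same state may take different
transitions, and both players see the whole history. Controller wins if at
some time all agents are in $f$.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textsf{Population control problem}\\
{\bf Input}: an NFA $\cA$ and a state $f$.\\
{\bf Question}: does Controller have a winning strategy in the
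$m$-population game for all $m\geq 1$?
\end{minipage}}
\end{center}

\noindent
For a negative instance, the \emph{cut-off} is the least $m$ for which
Controller has no winning strategy.

\subsection{Main results}

\begin{thm}[first proved in~\cite{BDGG17,BDGGG19}]
\label{thm:main}
The population control problem is \EXP-complete.
\end{thm}

The upper bound is Theorem~\ref{thm:upper} and the lower bound is
Theorem~\ref{thm:lower}. We obtain two quantitative statements along the
way, in Sections~\ref{sec:ordered} and~\ref{sec:steps} respectively.

\begin{thm}
\label{thm:cutoff}
The cut-off of a negative instance is at most $2^{2^{O(n\log n)}}$.
\end{thm}

\begin{thm}
\label{thm:steps}
For a positive instance, a single strategy of Controller with
$2^{O(n\log n)}$ memory states wins for all $m$. It observes which
transitions are used but never counts agents, and it synchronises $m$ agents
within $2^{O(n\log n)}\cdot m^{n-1}$ rounds.
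\end{thm}

We use three classical facts. A parity condition is satisfied when the least
priority seen infinitely often is odd.
\begin{itemize}
\item[(F1)] In a finite parity game, one of the players has a positional
  winning strategy. With $V$ positions and $d$ priorities, the winner and
  such a strategy can be computed in time $V^{O(d)}$~\cite{EJ91,Zie98}.
\item[(F2)] A nondeterministic B\"uchi automaton with $k$ states has an
  equivalent deterministic parity automaton with $2^{O(k\log k)}$ states and
  $O(k)$ priorities. It can be computed in time polynomial in
  $2^{k\log k}$ and the size of the alphabet~\cite{Saf88,Pit07}.
\item[(F3)] Every language in \EXP\ is accepted by an alternating Turing
  machine that works in polynomial space~\cite{CKS81}.
\end{itemize}
Fact (F2) is only a convenience: Section~\ref{sec:direct} replaces its
single use by a direct construction.

\section{The ordered game}
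\label{sec:ordered}

This section replaces the family of $m$-population games by one game on a
finite arena.

\subsection{Ordered accumulators}

A \emph{transfer graph} is a set $G\subseteq Q\times Q$ of edges. It is
\emph{compatible} with an action $a$ if $(s,a,s')\in\Delta$ for all
$(s,s')\in G$. Its \emph{domain} is the set of states with an outgoing edge,
and $G(X)$ is the set of successors in $G$ of the states of $X$.

A \emph{ranking} of a nonempty set $S\subseteq Q$ is a list of the elements
of $S$ without repetition. A \emph{prefix} of the ranking is the set of its
first $k$ elements, for some $0\leq k\leq|S|$. A \emph{suffix} is the
complement in $S$ of a prefix.

The \emph{ordered game} starts from the set $S_0=\{q_0\}$ and its only
ranking $R_0$. Round $t=0,1,\dots$ consists of three moves:
\begin{enumerate}
\item Controller chooses an action $a_t$;
\item Agents chooses a transfer graph $G_t$ with domain $S_t$ that is
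  compatible with $a_t$;
\item Controller chooses a ranking $R_{t+1}$ of the set $S_{t+1}=G_t(S_t)$.
\end{enumerate}

\begin{defi}
An \emph{accumulator} of a finite or infinite play is a sequence of sets
$T_t\subseteq S_t$ such that $G_t(T_t)\subseteq T_{t+1}$ for every round
$t$. Round $t$ is an \emph{entry} of the accumulator if $G_t$ has an edge
from $S_t\setminus T_t$ to $T_{t+1}$. The accumulator is \emph{ordered} if
each $T_t$ is a prefix of $R_t$.

Controller \emph{wins} an infinite play of the ordered game if $S_t=\{f\}$
for some $t$, or if some ordered accumulator has infinitely many entries.
\end{defi}

\begin{exa}
Consider the splitting gadget of~\cite{BDGGG19}. Action $\delta$ sends $q_0$
to $q_1$ or $q_2$. Action $a$ sends $q_1$ to $f$ and $q_2$ to $q_0$, and
action $b$ sends $q_2$ to $f$ and $q_1$ to $q_0$. All other transitions are
loops. Agents can avoid the set $\{f\}$ forever by using both edges out of
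$q_0$ each time. Controller nevertheless wins the ordered game. He alternates
$\delta$ with an action that sends $q_1$ or $q_2$, whichever is present, to
$f$, and he always ranks $f$ first. Unless $\{f\}$ is reached, the ordered
accumulator $T_t=S_t\cap\{f\}$ has an entry in every second round.
\end{exa}

\begin{thm}
\label{thm:equiv}
Controller wins the ordered game if and only if he wins the $m$-population
game for every $m$.
\end{thm}

The theorem follows from Propositions~\ref{prop:controller}
and~\ref{prop:agents}. The first holds because a finite population cannot
supply infinitely many entries.

\begin{prop}
\label{prop:controller}
If Controller wins the ordered game, then he wins the $m$-population game
for every $m$.
\end{prop}

\begin{proof}
Controller simulates a play of the ordered game, in which his winning
strategy chooses the actions and the rankings. For $G_t$ he takes the set of
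pairs $(s,s')$ such that some agent moves from $s$ to $s'$ in round $t$.
Thus $S_t$ is the set of states occupied at time $t$. No agent ever leaves
an accumulator, and each entry brings in at least one more agent. Every
accumulator therefore has at most $m$ entries. Since the simulated play is
winning, $S_t=\{f\}$ for some $t$.
\end{proof}

\subsection{The parity game}

\begin{lem}
\label{lem:automaton}
There is a deterministic parity automaton $\cD$ with $2^{O(n\log n)}$ states
and $O(n)$ priorities that reads the triples $(R_t,G_t,R_{t+1})$ of a play
and accepts exactly when Controller wins the play. It can be computed in
time $2^{O(n^2)}$.
\end{lem}

\begin{proof}
A B\"uchi automaton guesses an ordered accumulator. It stores the length of
the current prefix and one bit telling whether the last round was an entry,
and it accepts if this bit is set infinitely often. It may also move to an
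accepting sink when $S_t=\{f\}$. It has $O(n)$ states and its alphabet has
size $2^{O(n^2)}$. Now apply (F2).
\end{proof}

Running $\cD$ alongside the ordered game gives a parity game $\cP$ with the
same plays and the same winner. At the start of a round, its position is a
pair $(R,d)$ consisting of a ranking and a state of $\cD$. We call these
pairs \emph{main positions}, and we denote their number by
\[
  N=2^{O(n\log n)}.
\]
The other positions also record the action or the transfer graph just
chosen.

\begin{lem}
\label{lem:pump}
Let $\tau$ be a positional winning strategy of Agents in $\cP$. In a finite
play consistent with $\tau$, every ordered accumulator has at most $nN$
entries.
\end{lem}

\begin{proof}
At an entry $i$ we have $0\leq|T_i|<n$. With more than $nN$ entries, there
would be two entries $i<j$ that start from the same main position and
satisfy $|T_i|=|T_j|$, hence $T_i=T_j$. Repeat rounds $i,\dots,j-1$ forever,
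together with the corresponding sets of the accumulator. The resulting play
is consistent with $\tau$ and has an ordered accumulator with infinitely
many entries. This is impossible, as $\tau$ is winning.
\end{proof}

\subsection{Sorting the states}

We come to the central argument.

\begin{prop}
\label{prop:agents}
If Controller does not win the ordered game, then Agents wins the
$m$-population game for $m=n\,(2n^2)^{nN}$.
\end{prop}

\begin{proof}
By (F1), Agents has a positional winning strategy $\tau$ in $\cP$. In the
$m$-population game he simulates a play consistent with $\tau$, in which he
supplies the rankings himself. When Controller plays $a_t$, let $G_t$ be the
answer of $\tau$. Then Agents does two things:
\begin{itemize}
\item he splits the agents of each state as evenly as possible among the
  edges of $G_t$ that leave this state;
\item he lets $R_{t+1}$ list $S_{t+1}$ from the most populated state to the
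  least populated one, breaking ties arbitrarily.
\end{itemize}
At time $t$ all agents are in $S_t$. Let $x_t(s)$ be the number of agents in
state $s$ at that time. We prove by induction on $t$ that
\[
  x_t(s)\geq n\qquad\text{for all } s\in S_t .
\]
This suffices: $S_t$ is then exactly the set of occupied states, and it is
never $\{f\}$ because $\tau$ is winning.

The claim holds for $t=0$. Assume that it holds at all times $j<t$. In each
round $j<t$, an edge $(s,s')\in G_j$ then carries at least
\begin{equation}
\label{eq:edge}
  \lfloor x_j(s)/n\rfloor\;\geq\;x_j(s)/(2n)
\end{equation}
agents. Let $U_t$ consist of the last state of $R_t$. For $j=t-1,\dots,0$,
let $U_j$ be the shortest suffix of $R_j$ that contains all
$G_j$-predecessors of the states of $U_{j+1}$. Every state of $S_{j+1}$ has
a predecessor, so these suffixes are nonempty, and $U_0=\{q_0\}$. The
prefixes $T_j=S_j\setminus U_j$ form an ordered accumulator, since no edge
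goes from $T_j$ to $U_{j+1}$.

Let $u_j$ be the number of agents in $U_j$ at time $j$, and consider a round
$j<t$.
\begin{itemize}
\item If $j$ is not an entry, then all agents of $U_j$ move to $U_{j+1}$, so
  $u_{j+1}\geq u_j$.
\item If $j$ is an entry, let $s$ be the first state of $U_j$ in $R_j$. As
  $R_j$ is sorted, $x_j(s)\geq u_j/n$. As $U_j$ is as short as possible,
  $G_j$ has an edge from $s$ to $U_{j+1}$. By~\eqref{eq:edge},
  $u_{j+1}\geq u_j/(2n^2)$.
\end{itemize}
We have $u_0=m$, and there are at most $nN$ entries by
Lemma~\ref{lem:pump}. Hence $u_t\geq m/(2n^2)^{nN}=n$. Since $U_t$ consists
of a least populated state of $S_t$, the claim holds at time $t$.
\end{proof}

This proves Theorem~\ref{thm:equiv}. It also proves
Theorem~\ref{thm:cutoff}, because $n\,(2n^2)^{nN}=2^{2^{O(n\log n)}}$.

\section{Solving the ordered game in \EXP}
\label{sec:solving}

\subsection{The algorithm}

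\begin{thm}
\label{thm:upper}
After polynomial-time preprocessing, the population control problem can be
decided in time $2^{O(n^3)}$.
\end{thm}

\begin{proof}
Merge actions that have the same transitions, so that
$|\Sigma|\leq2^{n^2}$. The game $\cP$ then has $2^{O(n^2)}$ positions and
$O(n)$ priorities. Build it by Lemma~\ref{lem:automaton} and solve it by
(F1). By Theorem~\ref{thm:equiv}, the instance is positive exactly when
Controller wins.
\end{proof}

\subsection{Avoiding determinisation}
\label{sec:direct}

The upper bound is now proved. This optional subsection shows that
Lemma~\ref{lem:automaton} has an elementary proof that does not use (F2).

Given a triple $(R,G,R')$ of a play and a nonempty prefix $A$ of $R$, let
$A^+$ be the shortest prefix of $R'$ that contains $G(A)$. The set $A^+$ is
nonempty and depends monotonically on $A$. A \emph{trail} starts at some
time $r$ from a nonempty prefix $A_r$ of $R_r$, and continues with
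$A_{t+1}=A_t^+$. Padded with empty sets before time $r$, a trail is an
ordered accumulator. Two trails \emph{meet} if at some time both have
started and are equal. They are then equal forever.

\begin{lem}
\label{lem:trails}
If every trail of a play has finitely many entries, then so does every
ordered accumulator.
\end{lem}

\begin{proof}
Let $T$ be an ordered accumulator that is not always empty. Then
$T_r\neq\emptyset$ for all large $r$. For these $r$, let $A^r$ be the trail
that starts from $T_r$ at time $r$. We have $A^r_{r+1}\subseteq T_{r+1}$,
hence $A^r_t\subseteq A^{r+1}_t$ for all $t>r$. A ranking has at most $n$
nonempty prefixes, so there are fewer than $n$ indices $r$ for which $A^r$
and $A^{r+1}$ never meet. Thus some trail $A=A^r$ meets $A^s$ for every
$s\geq r$.

Take any $s\geq r$ later than all entries of $A$. We have
$A_s\subseteq A^s_s=T_s$. If some state belonged to $T_s\setminus A_s$, a
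path from this state through $G_s,G_{s+1},\dots$ would stay inside $A^s$ and
outside $A$, and the two trails would never meet. So $T_s=A_s$ for all large
$s$, and $T$ has finitely many entries.
\end{proof}

It remains to follow all trails at once. We order them by age, as is done
for the nodes of Safra trees in~\cite{Pit07} and for the graphs of the
tracking list in~\cite{BDGGG19}.

\begin{proof}[Second proof of Lemma~\ref{lem:automaton}]
The automaton moves to an accepting sink when $S_t=\{f\}$. Otherwise its
state is a queue $(B_1,\dots,B_k)$ that lists each nonempty prefix of the
current ranking once. There are $2^{O(n\log n)}$ queues. On reading
$(R,G,R')$, it forms $(B_1^+,\dots,B_k^+)$, deletes every item equal to an
earlier one, and appends the missing nonempty prefixes of $R'$ by increasing
length. The priority of this step, which can be stored in the next state, is
the least of the following numbers:
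\begin{itemize}
\item $2i$, for each $i$ such that $B_i^+$ is deleted;
\item $2i+1$, for each $i$ such that $G$ has an edge from outside $B_i$ to
  $B_i^+$;
\item $2n+2$.
\end{itemize}

Consider a play that avoids $\{f\}$. Suppose that the least recurring
priority is $2i+1$. From some time on, none of the first $i$ items is
deleted. The $i$-th item then follows a trail, and this trail has infinitely
many entries.

Conversely, suppose that Controller wins the play. By
Lemma~\ref{lem:trails}, some trail has infinitely many entries. Its index in
the queue never increases, so it is eventually a constant $i$. After that,
none of the first $i$ items is deleted, since a deletion would lower the
index. Hence priorities at most $2i+1$ occur infinitely often, and the even
ones among them only finitely often. The automaton accepts.
\end{proof}

\section{Number of rounds before synchronisation}
\label{sec:steps}

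\begin{proof}[Proof of Theorem~\ref{thm:steps}]
By Theorem~\ref{thm:equiv} and (F1), Controller has a positional winning
strategy in $\cP$. Use it in the proof of Proposition~\ref{prop:controller}.
The resulting strategy wins for all $m$, observes only the transfer graphs,
and remembers only the current main position.

A main position determines the set of occupied states, and there are at most
$m^{n-1}$ vectors of agent counts with that set of occupied states. Suppose
that the same main position and the same vector occurred twice before
synchronisation. As the agents are interchangeable, Agents could repeat the
rounds in between forever and win, which is impossible. So synchronisation
takes at most $N\cdot m^{n-1}$ rounds.
\end{proof}

\section{Lower bound}
\label{sec:lower}

\begin{thm}
\label{thm:lower}
The population control problem is \EXP-hard.
\end{thm}

\begin{proof}
By (F3), it suffices to reduce from acceptance by a fixed alternating
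machine $\cM$ that works in polynomial space. Given an input, let $p$ be the
space bound and $K_0$ the initial configuration. We may assume that the head
stays on cells $1,\dots,p$, that $\cM$ loops instead of halting, and that it
has two transitions, numbered $0$ and $1$ and possibly equal, for each
control state and tape symbol. A configuration $K$ thus has two successors
$K^0$ and $K^1$. The existential or the universal player chooses between
them, according to the control state. The input is accepted if and only if,
from $K_0$, the existential player can force a visit to an accepting control
state.

\medskip\noindent{\bf The NFA.}
Its states are $q_0$, two sinks $f$ and $\bot$, two \emph{choice states}
$c_0$ and $c_1$, and the \emph{machine states} $\head(i,s)$ and
$\cell(i,\gamma)$. Here $1\leq i\leq p$, $s$ is a control state and $\gamma$
is a tape symbol. A configuration $K$ is encoded by the set $[K]$ of the
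$p+1$ machine states that describe its head and its cells. The actions are
listed below. Outside the two sinks, every transition that is not mentioned
leads to $\bot$.
\begin{itemize}
\item $\act{start}$ sends $q_0$ to any state of $[K_0]\cup\{c_0,c_1\}$.
\item $\act{step}(i,s,\gamma,b)$ performs transition $b\in\{0,1\}$ of $\cM$
  for $(s,\gamma)$ at cell $i$. Say that this transition enters $s'$, writes
  $\gamma'$ and moves the head to cell $i'$. The action sends $\head(i,s)$
  to $\head(i',s')$ and $\cell(i,\gamma)$ to $\cell(i,\gamma')$. It loops on
  $q_0$ and on all $\cell(j,\cdot)$ with $j\neq i$. It sends $c_b$ to either
  choice state. It sends $c_{1-b}$ to either choice state if $s$ is
  existential, and to $q_0$ if $s$ is universal.
\item $\act{collect}$ sends $c_0$ and $c_1$ to $f$. It loops on $q_0$, and
  sends to $q_0$ every $\cell(i,\gamma)$ and every $\head(i,s)$ with $s$
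  accepting.
\item $\act{finish}$ sends every machine state to $f$.
\end{itemize}
The construction takes polynomial time. For a configuration $K$, exactly two
$\act{step}$ actions send no state of $[K]$ to $\bot$. We denote them by
$\act{step}(K,0)$ and $\act{step}(K,1)$. The action $\act{step}(K,b)$ maps
$[K]$ onto $[K^b]$.

\medskip\noindent{\bf If $\cM$ accepts, Controller wins for every $m$.}
Suppose that all agents are in $\{q_0,f\}$ and that some are in $q_0$. We
show that Controller can return to $\{q_0,f\}$ with more agents in $f$.
Doing so at most $m$ times wins the game.

He plays $\act{start}$. If no choice state is occupied, $\act{finish}$ wins
at once. Otherwise he simulates $\cM$ from $K=K_0$, keeping the following
invariant: all agents are in $[K]\cup\{c_0,c_1,q_0,f\}$, and some choice
state is occupied. If $K$ is existential, he takes the bit $b$ prescribed by
the winning strategy of the existential player. If $K$ is universal, he
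takes a bit $b$ such that $c_b$ is occupied. He then plays
$\act{step}(K,b)$, and the invariant holds for $K^b$. Eventually $K$ is
accepting. Now $\act{collect}$ moves at least one more agent to $f$ and
leaves all agents in $\{q_0,f\}$.

\medskip\noindent{\bf If $\cM$ does not accept, Agents wins for $m=p+2$.}
Let $L$ be the set of configurations from which the existential player
cannot force acceptance, so that $K_0\in L$. A configuration in $L$ is not
accepting and has a successor in $L$. If it is existential, both its
successors are in $L$. Call an action \emph{safe} if it sends no agent to
$\bot$. Controller loses as soon as he plays an unsafe action. Against safe
actions, Agents stays in one of three situations.
\begin{enumerate}
\item[(a)] All agents are in $q_0$.
\item[(b)] The first $p+1$ agents occupy all of $[K]$ for some $K\in L$, and
  the last agent is in a state $c_b$ with $K^b\in L$.
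\item[(c)] The first $p+1$ agents are in machine states, and the last agent
  is in $q_0$.
\end{enumerate}
In (a), Agents answers $\act{start}$ by moving to (b) with $K=K_0$, and the
other safe actions change nothing.

In (b), the only safe actions are $\act{step}(K,0)$ and $\act{step}(K,1)$.
Say that Controller plays $\act{step}(K,b')$. If $K$ is existential or
$b'=b$, then $K^{b'}\in L$, and Agents picks the next choice state so as to
restore (b). Otherwise the last agent goes to $q_0$, which gives (c).

In (c), $\act{start}$ and $\act{finish}$ are unsafe, a safe $\act{step}$
preserves (c), and a safe $\act{collect}$ leads to (a).

No agent is in $f$ in any of the three situations, so Agents wins.
\end{proof}

Together, Theorems~\ref{thm:upper} and~\ref{thm:lower} prove
Theorem~\ref{thm:main}.

\section{Discussion}

The \emph{capacity game} of~\cite{BDGGG19} is the ordered game without
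rankings, in which every accumulator counts. A winning strategy of
Controller in the ordered game also wins the capacity game, and the proof of
Proposition~\ref{prop:controller} applies unchanged to the capacity game. By
Theorem~\ref{thm:equiv}, the two games have the same winner. We thus recover
the characterisation of positive instances by the capacity game, and the
fact that this game can be solved in exponential time.

We have not revisited the examples of~\cite{BDGGG19} that give lower bounds
on the synchronisation time and on the cut-off. The latter have cut-off
$2^{2^{\Omega(n)}}$, so Theorem~\ref{thm:cutoff} is tight up to a factor
$O(\log n)$ in the top exponent. We do not know whether this factor is
needed.

\end{document}
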